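# A short proof of the homogeneous nucleation time for two-dimensional Kawasaki dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a lattice gas under Kawasaki dynamics at inverse temperature $\beta$ on a torus $\Lambda_\beta$ of exponentially large volume, started from the Gibbs measure restricted to small droplets. Baldassarri, Gaudillière, den Hollander, Nardi, Olivieri and Scoppola showed that the nucleation time is $e^{\Gamma\beta+o(\beta)}/|\Lambda_\beta|$, where $\Gamma$ is the energy of the critical droplet. We give a short, self-contained proof. It uses no approximation by an ideal gas and no independence between the evolutions of distant regions. Instead, we prove a Poincaré inequality in a box that holds exactly the number of particles needed to nucleate, and sum it over disjoint boxes. The argument covers a larger range of volumes and gives explicit bounds on both tails.

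## 1 Introduction and main results

### 1.1 Background

A supersaturated lattice gas at low temperature remains a gas until some droplet becomes large enough to keep growing. For Kawasaki dynamics, den Hollander, Olivieri and Scoppola [11] identified the critical droplet and its energy $\Gamma$ in the *local model*, where the interaction is confined to a box of fixed size. In a large volume the critical droplet may appear anywhere, and the waiting time should be divided by the volume. This is called *homogeneous nucleation*. It is hard to prove because particles are *conserved*, so that distant droplets communicate through the gas.

Bovier, den Hollander and Spitoni [4] computed the mean nucleation time in large volumes, with its prefactor, for a starting law adapted to potential theory (the last-exit-biased distribution). The natural starting law, the *restricted Gibbs measure*, was treated by Baldassarri, Gaudillière, den Hollander, Nardi, Olivieri and Scoppola [3, Theorem 1.1]. Their upper bound rests on the ideal gas approximation of [8], the multi-scale analysis of droplets in [2], and the bound on front propagation in [9]. We know of no other proof for this starting law.

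Our proof of the upper bound uses none of these results. Let $K$ be the size of the cluster to be created, and $e^{-\Delta\beta}$ the density of the gas. There are three steps.

1. Cut $\Lambda_\beta$ into boxes of volume of order $e^{\Delta\beta}$. With overwhelming probability, a positive fraction of them hold exactly $K$ well-separated particles.
2. In such a box, bring the particles together along straight lines. Nothing is in the way, and this yields a Poincaré inequality with constant of order $\beta e^{(\Gamma-\Delta)\beta}$.
3. Add these inequalities. The Dirichlet forms of disjoint boxes *add up*, whether or not the boxes evolve independently. This produces the factor $|\Lambda_\beta|$.

Several ingredients are borrowed. Our lower bound is a version of the first-moment argument in [3, Section 3]. The sequence of growing droplets comes from [11], and the isoperimetric bound goes back to [10]. Estimating a Dirichlet form by feeding a droplet with particles from the gas, at the cost of a factor $\beta$, is the idea behind the capacity bounds in [4]. We use the path method of [6], with the straight-line paths familiar from electrical networks [12]. The last step is the standard use of a weak Poincaré inequality [13]. For links between such inequalities and hitting times see [5], and for Dirichlet eigenvalues in conservative systems see [1]. The contribution of the present paper is the reduction in steps 1–3.

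### 1.2 Kawasaki dynamics

**• Energy and dynamics.** Let $\Lambda_\beta$ be the square discrete torus of volume $|\Lambda_\beta|=e^{\Theta\beta}$. A configuration is a set $\eta\subset\Lambda_\beta$ of occupied sites. Fix $U>0$ and
$$\Delta\in(\tfrac32U,2U). \tag{1.1}$$
Let $H(\eta)$ be $-U$ times the number of nearest-neighbour bonds with both ends in $\eta$, and put
$$E(\eta)=H(\eta)+\Delta|\eta|,\qquad w(\eta)=e^{-\beta E(\eta)}.$$
A *jump* $\eta\to\eta'$ moves one particle to an empty neighbouring site. Kawasaki dynamics is the Markov process $X=(X(t))_{t\ge0}$ that performs each jump at rate $e^{-\beta[H(\eta')-H(\eta)]_+}$. We denote its generator by $\mathcal L$. Since jumps preserve $|\eta|$,
$$w(\eta)\,e^{-\beta[H(\eta')-H(\eta)]_+}=w(\eta)\wedge w(\eta'), \tag{1.2}$$
so $w$ is a reversible measure.

**• Droplets and starting law.** Put
$$\epsilon=2U-\Delta,\qquad \ell_c=\lceil U/\epsilon\rceil,\qquad K=\ell_c(\ell_c-1)+3.$$
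By (1.1), $\ell_c\ge3$, and hence $K\le\ell_c^2$. The critical energy is
$$\Gamma=-U[(\ell_c-1)^2+\ell_c(\ell_c-2)+1]+\Delta[\ell_c(\ell_c-1)+2]=(2\ell_c+2)U-\epsilon(K-1).$$
A *cluster* of $\eta$ is a nearest-neighbour connected component, possibly a single particle. Let $\mathcal R$ be the set of configurations whose clusters all have at most $K-1$ particles, and let
$$\mu_{\mathcal R}(\eta)=\frac{w(\eta)1_{\mathcal R}(\eta)}{Z_{\mathcal R}},\qquad Z_{\mathcal R}=\sum_{\eta\in\mathcal R}w(\eta).$$
We write $P_\eta$ and $P_{\mu_{\mathcal R}}$ for the law of $X$ started from $\eta$ and from $\mu_{\mathcal R}$.

### 1.3 Main theorems

**• Nucleation time.** Let $\tau=\inf\{t\ge0\colon X(t)\notin\mathcal R\}$.

**Theorem 1.1 [Homogeneous nucleation time].** *Assume (1.1), and let $\Delta<\Theta<\Gamma-2U$ and $\delta>0$. Then*
$$\limsup_{\beta\to\infty}\frac1\beta\ln P_{\mu_{\mathcal R}}\left(\tau\notin\left[\frac{e^{\Gamma\beta}}{|\Lambda_\beta|}e^{-\delta\beta},\ \frac{e^{\Gamma\beta}}{|\Lambda_\beta|}e^{\delta\beta}\right]\right)\le-\min\{\delta,\Gamma-2U-\Theta\}<0.$$
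*If $\delta\le\Gamma-2U-\Theta$, then the limit exists and equals $-\delta$.*

Since $2U<2\Delta-U$, this includes the whole range $\Delta<\Theta<\Gamma-(2\Delta-U)$ of [3, Theorem 1.1]. That theorem is written with "lim". What is proved there is an exponential upper bound on the probability, which is the statement about the limsup.

**• Tail bounds.** Theorem 1.1 follows from two explicit estimates.

**Theorem 1.2 [Tails of the nucleation time].** *Assume (1.1). There are $c,C\in(0,\infty)$, depending only on $U$ and $\Delta$, such that for every $\Theta>\Delta$, all large $\beta$ and all $t\ge0$,*
$$P_{\mu_{\mathcal R}}(\tau\le t)\le Ct\,|\Lambda_\beta|e^{-\Gamma\beta}+C|\Lambda_\beta|e^{-(\Gamma-2U)\beta}, \tag{1.3}$$
$$P_{\mu_{\mathcal R}}(\tau>t)\le\exp\left(-\frac{ct}{\beta}\,|\Lambda_\beta|e^{-\Gamma\beta}\right)+\exp\left(-c|\Lambda_\beta|e^{-\Delta\beta}\right). \tag{1.4}$$

*Proof of Theorem 1.1.* Let $T_\pm=e^{(\Gamma-\Theta\pm\delta)\beta}$. By (1.3) and (1.4),
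$$P_{\mu_{\mathcal R}}(\tau<T_-)\le Ce^{-\delta\beta}+Ce^{-(\Gamma-2U-\Theta)\beta},$$
$$P_{\mu_{\mathcal R}}(\tau>T_+)\le\exp(-ce^{\delta\beta}/\beta)+\exp(-ce^{(\Theta-\Delta)\beta}).$$
This proves the first claim. Taking $t=T_-/2$ in (1.4) gives $P_{\mu_{\mathcal R}}(\tau<T_-)\ge ce^{-\delta\beta}/(4\beta)$ for large $\beta$, which proves the second. ∎

### 1.4 Conclusion

**1.** The upper tail is superexponentially small, as in [3]. The time scale $\beta e^{\Gamma\beta}/|\Lambda_\beta|$ in (1.4) has the same order as the mean found in [4] for the last-exit-biased distribution. Moderate and large volumes need no separate treatment.

**2.** Our results concern the time of nucleation. The tube of typical trajectories is the subject of a separate theorem, [3, Theorem 1.2], which we neither use nor reprove.

**Outline.** Section 2 fixes notation and proves two deterministic lemmas. Section 3 proves (1.3) and Section 4 proves (1.4).

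## 2 Definitions and notations

Throughout, $\beta$ is large, and $c,C$ are positive constants that depend only on $U,\Delta$ and may change from line to line. We put $\rho=e^{-\Delta\beta}$, and write $\mu_{\mathcal R}(f)$ for the mean of $f$.

Two sets *touch* if they intersect or contain neighbouring sites. For disjoint $\eta$ and $\sigma$,
$$w(\eta\cup\sigma)\ge w(\eta)w(\sigma),\quad\text{with equality if they do not touch.} \tag{2.1}$$

### 2.1 Energy of droplets

**Lemma 2.1 [Droplet energies].**

*(a) If $A$ is connected and $1\le|A|\le K-1$, then $E(A)\ge\Delta$. If $|A|=K-1$, then $E(A)\ge\Gamma-2U$.*

*(b) If $A_1,\dots,A_j$ are non-empty connected sets with $|A_i|\le K-2$ and $\sum_i|A_i|\ge K-1$, then $\sum_iE(A_i)\ge\Gamma$.*

*(c) There are distinct sites $z_1=0,z_2,\dots,z_K\in\{0,\dots,\ell_c-1\}^2$ such that each $G_k=\{z_1,\dots,z_k\}$ is connected and satisfies $E(G_k)\le\Gamma-\Delta$. Moreover, for $k\ge2$, the quadrant $z_k+\mathbb N_0^2$ is disjoint from $G_{k-1}$.*

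*Proof.* For integers $p\ge0$ and $n\ge1$, define
$$q(p)=\lfloor p^2/4\rfloor,\qquad F(p)=Up-\epsilon q(p),\qquad s(n)=\min\{p\colon q(p)\ge n\},\qquad E_n=Us(n)-\epsilon n.$$
Since $q(p)-q(p-1)=\lfloor p/2\rfloor$ and $\epsilon(\ell_c-1)<U$, the function $q$ is convex and $F$ is increasing on $\{0,\dots,2\ell_c-1\}$. We have $q(2\ell_c-1)=K-3$ and $q(2\ell_c)\ge K$. Substitution gives
$$F(2)=\Delta,\qquad F(2\ell_c-1)+F(3)=\Gamma,\qquad E_{K-2}=\Gamma-\Delta,\qquad E_{K-1}=\Gamma-2U. \tag{2.2}$$

Suppose that $A$ has at most $K$ sites and meets $p$ rows and columns in total. Then $|A|\le q(p)$. Each of these rows and columns contains fewer bonds of $A$ than sites of $A$, so $A$ has at most $2|A|-p$ bonds. Hence
$$E(A)\ge Up-\epsilon|A|\ge E_{|A|}. \tag{2.3}$$

(a) For $n\le K-3$ we have $2\le s(n)\le2\ell_c-1$, so $E_n\ge F(s(n))\ge\Delta$. Also $\Gamma\ge2F(3)=4\Delta-2U$, so $E_{K-2}>E_{K-1}\ge4(\Delta-U)\ge\Delta$. Now use (2.2) and (2.3).

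(b) If some $A_i$ has $K-2$ sites, then its energy is at least $\Gamma-\Delta$. There is at least one other set, and (a) finishes the proof.

Otherwise $p_i=s(|A_i|)\le2\ell_c-1$ for all $i$. Write $\sum_ip_i=a(2\ell_c-1)+r$ with $0\le r<2\ell_c-1$. By convexity, moving a unit from a smaller $p_i$ to a larger one does not decrease $\sum_iq(p_i)$. Therefore
$$K-1\le\sum_i|A_i|\le\sum_iq(p_i)\le a\,q(2\ell_c-1)+q(r).$$
This forces either $a\ge2$, or $a=1$ and $r\ge3$. In both cases,
$$\sum_iE(A_i)\ge U\sum_ip_i-\epsilon\sum_i|A_i|\ge aF(2\ell_c-1)+F(r)\ge F(2\ell_c-1)+F(3)=\Gamma.$$

(c) Grow the rectangles $1\times1,\ 2\times1,\ 2\times2,\ 3\times2,\dots$ one site at a time. Alternately add a column on the right, from bottom to top, and a row on top, from left to right. If $G_{k-1}$ contains a site, then it contains all sites of $\mathbb N_0^2$ below and to the left of it. This gives the claim about the quadrant.

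The set $G_k$ meets $s=s(k)\le2\ell_c$ rows and columns, each in an interval, so $E(G_k)=E_k$. Since $k\ge q(s-1)+1$,
$$E_k\le F(s-1)+U-\epsilon\le F(2\ell_c-1)+U-\epsilon=\Gamma-\Delta.$$ ∎

### 2.2 Transport of one particle

**Lemma 2.2 [Straight-line paths].** *Let $S\subset\mathbb Z^2$ be a rectangle with side lengths at most $n$, where $n\in\mathbb N$, and with lower-left corner $z$. For every $f\colon S\to\mathbb R$,*
$$\sum_{y\in S}[f(y)-f(z)]^2\le8n^2(1+\ln 2n)\sum_{\{x,x'\}\subset S}[f(x)-f(x')]^2,$$
*where the last sum runs over nearest-neighbour bonds.*

*Proof.* Take $z=0$. For $y=(a,m-a)\in S\setminus\{0\}$, the sites
$$\gamma_j=\big(\lfloor ja/m\rfloor,\ j-\lfloor ja/m\rfloor\big),\qquad0\le j\le m,$$
form an up-right nearest-neighbour path from $0$ to $y$ in $S$. Since $m\le2n$, the Cauchy–Schwarz inequality gives
$$[f(y)-f(0)]^2\le(1+\ln2n)\sum_{j=1}^mj\,[f(\gamma_j)-f(\gamma_{j-1})]^2.$$
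A bond whose upper or right end has coordinate sum $j$ can only be used at step $j$, and its use fixes $\lfloor ja/m\rfloor$. For each $m\in\{j,\dots,2n\}$, this leaves at most $m/j+1\le4n/j$ values of $a$. So the bond is used by at most $8n^2/j$ sites $y$. Summing over $y$ proves the claim. ∎

## 3 Lower bound

In this section we prove (1.3). Fix a set $\sigma$. Deleting $\sigma$ maps the configurations in $\mathcal R$ in which $\sigma$ is a union of clusters injectively into $\mathcal R$, and divides their weight by $w(\sigma)$. Hence
$$\mu_{\mathcal R}(\sigma\text{ is a union of clusters of }\eta)\le w(\sigma). \tag{3.1}$$

Let $\mathcal R^-\subset\mathcal R$ be the set of configurations whose clusters all have at most $K-2$ particles. If $\tau\le t$, then either $X(0)\notin\mathcal R^-$, or $X$ jumps out of $\mathcal R^-$ during $[0,t]$. There are at most $C|\Lambda_\beta|$ connected sets with $K-1$ sites. So (3.1) and Lemma 2.1(a) bound the probability of the first event by $C|\Lambda_\beta|e^{-(\Gamma-2U)\beta}$.

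For the second event, note that $w$ is invariant and $\mu_{\mathcal R}\le w/Z_{\mathcal R}$. Thus the law of $X$ is at most $w/Z_{\mathcal R}$ at all times. All rates are at most $1$, so the expected number of jumps out of $\mathcal R^-$ during $[0,t]$ is at most
$$t\sum_{\eta\in\mathcal R^-}\mu_{\mathcal R}(\eta)\,\#\{\text{jumps }\eta\to\eta'\text{ with }\eta'\notin\mathcal R^-\}. \tag{3.2}$$

Consider such a jump, of a particle from $x$ to $y$. Let $\sigma$ be the union of the clusters of $\eta$ that contain a neighbour of $y$, so that $x\in\sigma$. The cluster of $y$ in $\eta'$ has at least $K-1$ particles and is contained in $(\sigma\setminus\{x\})\cup\{y\}$. Hence $|\sigma|\ge K-1$, and Lemma 2.1(b) gives $w(\sigma)\le e^{-\Gamma\beta}$.

Since $\sigma$ lies within distance $K$ of $y$, there are at most $C|\Lambda_\beta|$ possible triples $(x,y,\sigma)$. By (3.1), the expression in (3.2) is at most $Ct|\Lambda_\beta|e^{-\Gamma\beta}$. This proves (1.3). ∎

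## 4 Upper bound

In this section we prove (1.4). Sections 4.1–4.3 carry out the three steps listed in Section 1.1.

### 4.1 Boxes that are ready to nucleate

Let $L=\lceil\rho^{-1/2}\rceil$, so that $1\le\rho L^2\le4$. Since $\Theta>\Delta$, we can place in $\Lambda_\beta$ a family of $M\ge c\rho|\Lambda_\beta|$ disjoint square boxes of side $(2K+1)L$. In each box $B$ we use coordinates in which $B=[0,(2K+1)L)^2$, and we define
$$B^\circ=[L,2KL)^2,\qquad Q_k=[(2k-1)L,\,2kL)^2,\quad1\le k\le K.$$
The squares $Q_k$ lie along the diagonal of the *core* $B^\circ$ and do not touch each other.

Fix an ordering of $\Lambda_\beta$, and call the first site of a connected set its *root*. For large $\beta$ we have $L\ge K$, and therefore
$$\text{a connected set with fewer than }K\text{ sites and with root outside }B\text{ does not touch }B^\circ. \tag{4.1}$$

We call $B$ *primed* in $\eta\in\mathcal R$ if the clusters of $\eta$ rooted in $B$ are exactly $K$ single particles, one in each $Q_k$. Let $N(\eta)$ be the number of primed boxes.

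**Lemma 4.1 [Many boxes are primed].** $\ \mu_{\mathcal R}(N<c\rho|\Lambda_\beta|)\le\exp(-c\rho|\Lambda_\beta|)$.

*Proof.* Fix $B$ and condition on the union $\omega$ of the clusters rooted outside $B$. By (2.1), the conditional law of $\sigma=\eta\setminus\omega$ is proportional to $w(\sigma)$. It is supported on those $\sigma\in\mathcal R$ that do not touch $\omega$ and whose clusters are all rooted in $B$.

The weight $w(\sigma)$ is the product of the weights of its clusters. So the normalising sum is at most $\prod_A(1+w(A))$, where $A$ runs over the connected sets with fewer than $K$ sites rooted in $B$. There are at most $CL^2$ such sets, and each has $w(A)\le\rho$ by Lemma 2.1(a). The normalising sum is therefore at most $\exp(C\rho L^2)\le C$.

By (4.1), all $L^{2K}$ choices of $\sigma$ that make $B$ primed are allowed. Their total weight is $(\rho L^2)^K\ge1$. Thus
$$\mu_{\mathcal R}(B\text{ is primed}\mid\omega)\ge p$$
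for a constant $p>0$.

Which of the other boxes are primed is determined by $\omega$. Hence $N$ stochastically dominates a binomial variable with parameters $M$ and $p$. Chernoff's bound gives $\mu_{\mathcal R}(N<pM/2)\le e^{-pM/8}$. ∎

### 4.2 A Poincaré inequality in one box

For a function $g$ on configurations that vanishes outside $\mathcal R$, (1.2) gives
$$-\mu_{\mathcal R}(g\,\mathcal Lg)=\mathcal D(g):=\frac1{Z_{\mathcal R}}\sum_{\{\eta,\eta'\}}\big(w(\eta)\wedge w(\eta')\big)\,[g(\eta)-g(\eta')]^2. \tag{4.2}$$
The sum runs over all unordered pairs of configurations related by a jump, whether or not they belong to $\mathcal R$. Let $\mathcal D_B(g)$ be the part of this sum that comes from jumps along bonds inside $B$.

**Proposition 4.2 [Local Poincaré inequality].** *For every box $B$ and every $g$ that vanishes outside $\mathcal R$,*
$$\mu_{\mathcal R}\big(g^2\,1_{\{B\text{ is primed}\}}\big)\le C\beta\,e^{(\Gamma-\Delta)\beta}\,\mathcal D_B(g).$$

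*Proof.* A configuration in which $B$ is primed can be written uniquely as $\omega\cup\{y_1,\dots,y_K\}$, where $y_k\in Q_k$ and $\omega\in\mathcal R$ has no cluster rooted in $B$. By (4.1), $\omega$ does not touch $B^\circ$, and the weight of the configuration is $\rho^Kw(\omega)$.

We leave the first particle in place and bring the others to it, one at a time. With $G_k$ as in Lemma 2.1(c), put
$$\eta_k=\omega\cup(y_1+G_k)\cup\{y_{k+1},\dots,y_K\},\qquad1\le k\le K.$$
Then $\eta_1$ is the given configuration. Also $g(\eta_K)=0$, because $\eta_K$ has a cluster of $K$ particles. By Cauchy–Schwarz,
$$\mu_{\mathcal R}\big(g^21_{\{B\text{ is primed}\}}\big)\le K\sum_{k=2}^KI_k,\qquad I_k=\frac1{Z_{\mathcal R}}\sum_{\omega,y_1,\dots,y_K}\rho^Kw(\omega)\,[g(\eta_{k-1})-g(\eta_k)]^2.$$
Fix $k\ge2$. We bound $I_k$ in three steps.

**1. Moving particle $k$.** The particles at rest form the set
$$\xi=\omega\cup(y_1+G_{k-1})\cup\{y_{k+1},\dots,y_K\}.$$
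Write $\xi^x=\xi\cup\{x\}$ and $z=y_1+z_k$. Then $\eta_{k-1}=\xi^{y_k}$ and $\eta_k=\xi^z$.

Let $S$ be the rectangle with lower-left corner $z$ and the same upper-right corner as $Q_k$. Since $y_1+G_K\subset[L,3L)^2$, we have $Q_k\subset S\subset B^\circ$. The rectangle $S$ misses $\omega$ and $Q_{k+1},\dots,Q_K$, and it misses $y_1+G_{k-1}$ by Lemma 2.1(c). So $S\cap\xi=\emptyset$, and each bond $\{x,x'\}$ of $S$ gives a jump between $\xi^x$ and $\xi^{x'}$. Lemma 2.2, with $n=2KL$ and $f(x)=g(\xi^x)$, yields
$$\sum_{y_k\in Q_k}[g(\eta_{k-1})-g(\eta_k)]^2\le C\beta L^2\sum_{\{x,x'\}\subset S}[g(\xi^x)-g(\xi^{x'})]^2. \tag{4.3}$$

**2. Weights.** By (2.1) and Lemma 2.1(c), every $x\in S$ satisfies
$$w(\xi^x)\ge w(\omega)\,e^{-(\Gamma-\Delta)\beta}\rho^{K-k+1}.$$
Hence, for every bond $\{x,x'\}$ of $S$,
$$\rho^Kw(\omega)\le e^{(\Gamma-\Delta)\beta}\rho^{k-1}\big(w(\xi^x)\wedge w(\xi^{x'})\big). \tag{4.4}$$

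**3. Counting.** The pair $\{\xi^x,\xi^{x'}\}$ determines the bond $\{x,x'\}$ and the set $\xi=\xi^x\cap\xi^{x'}$. From $\xi$ we recover $\omega=\xi\setminus B^\circ$ and the particles $y_{k+1},\dots,y_K$ in $Q_{k+1},\dots,Q_K$. What remains of $\xi$ is $y_1+G_{k-1}$, which determines $y_1$. Only $y_2,\dots,y_{k-1}$ are undetermined. So, when we sum (4.3) over $\omega$ and all $y_i$ with $i\ne k$, each jump inside $B$ occurs at most $L^{2(k-2)}$ times.

Combining this count with (4.3) and (4.4), we obtain
$$I_k\le C\beta\,(\rho L^2)^{k-1}\,e^{(\Gamma-\Delta)\beta}\,\mathcal D_B(g).$$
Since $\rho L^2\le4$ and $k\le K$, the claim follows. ∎

### 4.3 Summing over the boxes

The boxes are disjoint, so $\sum_B\mathcal D_B(g)\le\mathcal D(g)$. Summing Proposition 4.2 over $B$ gives
$$\mu_{\mathcal R}(Ng^2)\le C\beta\,e^{(\Gamma-\Delta)\beta}\,\mathcal D(g).$$
Suppose in addition that $0\le g\le1$, and put $b=\exp(-c\rho|\Lambda_\beta|)$. By Lemma 4.1,
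$$\mu_{\mathcal R}(Ng^2)\ge c\rho|\Lambda_\beta|\,\big(\mu_{\mathcal R}(g^2)-b\big).$$
Together these give the weak Poincaré inequality
$$\mathcal D(g)\ge\kappa\,\big(\mu_{\mathcal R}(g^2)-b\big),\qquad\kappa=\frac c\beta\,|\Lambda_\beta|\,e^{-\Gamma\beta}. \tag{4.5}$$

We apply (4.5) to the survival probability $h_t(\eta)=P_\eta(\tau>t)$. This function takes values in $[0,1]$, vanishes outside $\mathcal R$, and satisfies $\partial_th_t=\mathcal Lh_t$ on $\mathcal R$. By reversibility, the semigroup of $X$ killed at time $\tau$ is self-adjoint in $L^2(\mu_{\mathcal R})$. Therefore
$$\phi(t):=P_{\mu_{\mathcal R}}(\tau>t)=\mu_{\mathcal R}(h_t)=\mu_{\mathcal R}(h_{t/2}^2).$$
Differentiating and using (4.2) and (4.5), we get
$$\phi'(t)=-\mathcal D(h_{t/2})\le-\kappa\,(\phi(t)-b).$$
Since $\phi(0)=1$, it follows that $\phi(t)\le e^{-\kappa t}+b$. This is (1.4), and the proof of Theorem 1.2 is complete. ∎
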